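\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{nota}[teor]{Remark}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}

\begin{document}

\title[A short proof of monomial summability]{A short proof of monomial summability for a family of singularly perturbed partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Carrillo's theorem on the $1$--summability in a monomial of the formal solutions of a family of nonlinear singularly perturbed PDEs, including the location of the singular directions. The sum is found by a contraction in the supremum norm, and its Gevrey expansion follows from Cauchy's inequalities. No Borel transform, Ramis--Sibuya theorem or previous estimate of the formal solution is needed.
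\end{abstract}

\maketitle

\section{Introduction}

When a differential equation has both an irregular singular point and a singular perturbation parameter, the divergence of its formal solution is often governed by one monomial in the variable and the parameter. Summability in a monomial was created by Canalis-Durand, Mozo-Fern\'andez and Sch\"afke \cite{CDMS} to handle this situation. It was extended to any dimension, and to analytic germs, in \cite{MS}.

This paper concerns the system
\begin{equation}\label{PDE}
x^{\alpha}\varepsilon^{\alpha'}\left(\mu_1x_1\frac{\partial y}{\partial x_1}+\cdots+\mu_nx_n\frac{\partial y}{\partial x_n}\right)=G(x,\varepsilon,y),
\end{equation}
in the variables $x\in\C^n$ and $\varepsilon\in\C^m$, with unknown $y\in\C^N$. The multi-indices $\alpha,\alpha'$ have positive entries, $\mu$ is a non-zero complex multiple of a vector in $\R_{>0}^n$, and $G$ is holomorphic near the origin. Carrillo \cite[Thm.~6.1]{C} proved that if $G$ vanishes at the origin and $\partial G/\partial y$ is invertible there, then \eqref{PDE} has a unique formal solution, which is $x^\alpha\varepsilon^{\alpha'}$--$1$--summable. He also located its possible singular directions. Our purpose is to prove this result in full (Theorem \ref{main}) directly from the definition of summability.

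The case $n=m=1$ was obtained in \cite{CDMS} through rank reduction, estimates for differences of sectorial solutions, and the Ramis--Sibuya theorem. Linear PDEs in two variables were treated in \cite{CM} with monomial Borel and Laplace transforms. The general proof in \cite{C} develops these transforms in any dimension and shows that they characterize monomial summability. It then finds the Gevrey order of the formal solution with Nagumo norms and majorant series, and solves a convolution equation in weighted Banach algebras. The Gevrey estimates were later extended to wider classes of equations in \cite{CH,CL}.

The proof given here has two parts. We construct a small solution on a monomial sector of opening larger than $\pi$ by integrating along characteristics. We then compare it with the iterates that produce the formal solution. Both ideas have a history. Characteristics are combined with convolution estimates in \cite{YY} to obtain summability in a parameter. Solving an invariance equation for its undifferentiated unknown and iterating is Fraser's method for slow manifolds \cite{F}. Performing $k$ steps of an iteration with a loss of domain of order $1/k$ at each one is Neishtadt's technique \cite{Ne}, see also \cite{KW}.

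The closest argument we know is Nikolaev's recent proof \cite{Ni} of Borel summability in $\hbar$ for ordinary systems $\hbar\partial_xf=F(x,\hbar,f)$. It has the same two parts: a contraction on a domain invariant under the characteristic flows, and a comparison with $k$ iterates, treating small and large values of $k|\hbar|$ separately. We claim no novelty for this scheme. The estimates in \cite{Ni} are for a diagonalized linear part and are locally uniform in $x$, whereas we need estimates in the monomial that are uniform up to all the coordinate hyperplanes. Three observations provide them. First, two complex directions of time suffice for the whole spectrum, whatever the Jordan form is. Second, Cauchy's inequality along the orbits of an Euler vector field does not degenerate near those hyperplanes. Third, the iterates are holomorphic on Reinhardt domains, from which the expansion in the monomial can be read off.

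Section \ref{sec:sum} recalls the definition of monomial summability and gives a criterion for it. In Section \ref{sec:flow} we solve the linear equation with constant coefficients, and in Section \ref{sec:pde} we state and prove the theorem. Apart from elementary complex analysis, we only use the inverse function theorem and the contraction principle.

\section{Summability in a monomial}\label{sec:sum}

We first fix the notation. The maximum norm of a vector, and the associated norm of a matrix, are denoted by $\|\cdot\|$. We write $\|f\|_V=\sup_V\|f\|$ and $\Delta_r=\{z\in\C^d : \|z\|<r\}$. The Banach space of bounded holomorphic maps $\Omega\to\C^N$ is denoted by $\mathcal O_b(\Omega,\C^N)$. For $\beta\in\N^d$, where $0\in\N$, we put $|\beta|=\beta_1+\cdots+\beta_d$.

Fix a monomial $P(z)=z^a$, with $a_1,\dots,a_d\geq1$. For $0<\phi<\pi$, the \emph{sector in $P$} of direction $\theta$ and opening $2\phi$ is
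$$S_\theta(\phi,r)=\{z\in\Delta_r : P(z)\neq0,\ |\arg(e^{-i\theta}P(z))|<\phi\}.$$
Let $E=\{\gamma\in\N^d : \gamma_j<a_j\text{ for some }j\}$. Each $\beta\in\N^d$ is uniquely of the form $la+\gamma$ with $l\in\N$ and $\gamma\in E$. Thus a series $\hat f=\sum b_\beta z^\beta\in\C[[z]]^N$ decomposes as
\begin{equation}\label{decomp}
\hat f=\sum_{l\geq0}f_l\,P^l,\qquad f_l=\sum_{\gamma\in E}b_{la+\gamma}z^\gamma,
\end{equation}
and $f_0,\dots,f_{k-1}$ depend only on $\hat f$ modulo $P^k$.

\begin{defi}\label{def}
The series $\hat f$ is \emph{$P$--$1$--summable in the direction $\theta$}, with sum $f$, if there are $\phi>\pi/2$ and $r,C,M>0$ such that every $f_l$ converges to a bounded map on $\Delta_r$, the map $f$ is holomorphic on $S_\theta(\phi,r)$, and
\begin{equation}\label{gevrey}
\Big\|f-\sum_{l<k}f_l\,P^l\Big\|\leq CM^kk!\,|P|^k\quad\text{on }S_\theta(\phi,r),\text{ for all }k\in\N.
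\end{equation}
The directions where this fails are called \emph{singular}. The series is \emph{$P$--$1$--summable} if it has finitely many singular directions modulo $2\pi$.
\end{defi}

This is the notion used in \cite[Sec.~3]{C}. There \eqref{gevrey} is required on each proper subsector, and the radius is measured by $|z_j|^{a_j}$. Neither convention matters, since $\phi$ and $r$ may be decreased.

To check \eqref{gevrey} we will approximate $f$ by maps that are holomorphic at the origin, on domains that shrink with $k$. Given $\rho>0$, set
\begin{equation}\label{Uk}
c=\rho^{|a|},\qquad U_k=\{z\in\Delta_\rho : k|P(z)|<c\},\quad k\geq1.
\end{equation}

\begin{prop}\label{criterion}
Let $\hat f\in\C[[z]]^N$, and let $f$ be holomorphic on $S=S_\theta(\phi,\rho)$, where $\phi>\pi/2$ and $\|f\|_S\leq1$. Assume that for each $k\geq1$ there is a holomorphic map $g$ on $U_k$, with $\|g\|_{U_k}\leq1$, whose Taylor series agrees with $\hat f$ modulo $P^k$, and such that
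$$\|f-g\|\leq(k|P|/c)^k\quad\text{on }S\cap U_k.$$
Then $\hat f$ is $P$--$1$--summable in the direction $\theta$, with sum $f$.
\end{prop}

\begin{proof}
Fix $k$ and decompose the Taylor series of $g$ as $\sum b_\beta z^\beta=\sum g_lP^l$. It converges absolutely to $g$ on $U_k$, which is a union of polydiscs centered at the origin. For each $j$, the set $U_k$ contains the polydisc whose $j$th radius is $\rho k^{-1/a_j}$ and whose other radii are $\rho$. Hence Cauchy's inequalities give $\|b_\beta\|\leq\rho^{-|\beta|}k^{\beta_j/a_j}$. For $\gamma\in E$ we choose $j$ with $\gamma_j<a_j$ and find $\|b_{la+\gamma}\|\leq k(k/c)^l\rho^{-|\gamma|}$. Summing over $\gamma$,
\begin{equation}\label{coef}
\|g_l\|\leq2^dk\,(k/c)^l\quad\text{on }\Delta_{\rho/2},\text{ for all }l\in\N.
\end{equation}
Since $f_l=g_l$ for $l<k$, and $k$ is arbitrary, every $f_l$ converges and is bounded on $\Delta_{\rho/2}$.

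Now take $z\in S_\theta(\phi,\rho/2)$ and put $q=k|P(z)|/c$. If $q\leq1/2$, then $z\in U_k$, and the left side of \eqref{gevrey} at $z$ is at most
$$q^k+2^dk\sum_{l\geq k}q^l\leq(1+2^{d+1}k)\,q^k.$$
If $q>1/2$, then $q^l\leq2^{-l}(2q)^k$ for $l<k$, and that left side is at most
$$1+2^dk\sum_{l<k}q^l\leq(1+2^{d+1}k)(2q)^k.$$
As $1+2^{d+1}k\leq2^{d+1}2^k$ and $k^k\leq e^kk!$, we obtain \eqref{gevrey} with $C=2^{d+1}$ and $M=4e/c$. The case $k=0$ follows from $\|f\|_S\leq1$.
\end{proof}

\section{Integration along the characteristics}\label{sec:flow}

In this section we invert the linear part of the equation on a domain that contains a sector of opening larger than $\pi$. Fix real numbers $\lambda_j\geq0$ with $\sum a_j\lambda_j=1$, so that $\lambda_j\leq1$, and put
$$D=\sum_{j=1}^d\lambda_jz_j\frac{\partial}{\partial z_j},\qquad X=PD,\qquad\sigma\cdot z=(e^{\lambda_1\sigma}z_1,\dots,e^{\lambda_d\sigma}z_d),\quad\sigma\in\C.$$
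The last formula is the flow of $D$. It satisfies
\begin{equation}\label{euler}
P(\sigma\cdot z)=e^\sigma P(z),\qquad Df(z)=\frac{d}{d\sigma}f(\sigma\cdot z)\Big|_{\sigma=0}.
\end{equation}
The flow of $X$ is also explicit, as noted in \cite{CM,C}, and we will integrate along it.

\begin{prop}\label{inverse}
Let $A$ be an $N\times N$ matrix with no eigenvalue on the ray $e^{i\theta}[0,+\infty)$. There are $\delta\in(0,\pi/4)$ and $K>0$ with the following property. For every $r>0$ there are an open set $\Omega$, with
$$S_\theta(\pi/2+\delta,r)\subseteq\Omega\subseteq\Delta_{r/\sin\delta},$$
and a linear operator $\mathcal J$ on $\mathcal O_b(\Omega,\C^N)$, of norm at most $K$, such that $(X-A)\mathcal Jf=f$ for all $f$.
\end{prop}

\begin{proof}
The substitution $z_1\mapsto e^{i\theta/a_1}z_1$ turns $X-A$ into $e^{i\theta}(X-e^{-i\theta}A)$, so we may assume $\theta=0$. Choose $\delta\in(0,\pi/4)$ such that all eigenvalues of $A$ have argument in $(2\delta,2\pi-2\delta)$, and set $\omega_\pm=e^{\pm i(\pi/2-2\delta)}$. Let $Q_+$ be the spectral projection of $A$ for the eigenvalues with argument in $(2\delta,\pi]$, and let $Q_-=I_N-Q_+$. On the range of $Q_\pm$ the eigenvalues of $\omega_\pm A$ have negative real part. Therefore $e^{s\omega_\pm A}Q_\pm$ decays exponentially as $s\to+\infty$, and
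$$K=\sum_\pm\int_0^\infty\|e^{s\omega_\pm A}Q_\pm\|\,ds<\infty.$$

Let $\Gamma$ be the closed convex cone spanned by $\omega_+$ and $\omega_-$, and let $\Sigma=\{w\neq0 : |\arg w|<\pi/2+\delta\}$. For $w\in\Sigma$ and $\tau\in\Gamma$ we have
\begin{equation}\label{cone}
w+\tau\in\Sigma,\qquad|w+\tau|\geq|w|\sin\delta.
\end{equation}
The first relation holds because $\C\setminus\Sigma$ is a convex cone containing $-\Gamma$. The second holds because $|\arg(\tau/w)|<\pi-\delta$ when $\tau\neq0$.

For $\tau\in\Gamma$ and $z\in P^{-1}(\Sigma)$ define, with principal logarithms,
$$\Phi_\tau(z)=\big(\log w-\log(w+\tau)\big)\cdot z,\qquad w=1/P(z)\in\Sigma.$$
By \eqref{euler}, $1/P(\Phi_\tau(z))=w+\tau$. It follows that $\Phi_\tau\circ\Phi_{\tau'}=\Phi_{\tau+\tau'}$, and that the holomorphic map $\Phi_\tau$ is injective, hence open. By \eqref{cone} and $0\leq\lambda_j\leq1$, we also have $\|\Phi_\tau(z)\|\leq\|z\|/\sin\delta$. Thus
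$$\Omega=\bigcup_{\tau\in\Gamma}\Phi_\tau\big(S_0(\pi/2+\delta,r)\big)$$
is open, satisfies the required inclusions, and is mapped into itself by every $\Phi_\tau$. For $f\in\mathcal O_b(\Omega,\C^N)$ set
$$\mathcal Jf=\sum_\pm\int_0^{\omega_\pm\infty}e^{\tau A}Q_\pm\,(f\circ\Phi_\tau)\,d\tau.$$
The integrals converge uniformly on $\Omega$. Hence $\mathcal Jf$ is holomorphic, it can be differentiated under the integral sign, and $\|\mathcal Jf\|_\Omega\leq K\|f\|_\Omega$. Differentiating $f\circ\Phi_\tau\circ\Phi_{\tau'}=f\circ\Phi_{\tau+\tau'}$ at $\tau'=0$ gives $X(f\circ\Phi_\tau)=-\partial_\tau(f\circ\Phi_\tau)$, by \eqref{euler}. Consequently
\[
(X-A)\mathcal Jf=-\sum_\pm\int_0^{\omega_\pm\infty}\partial_\tau\big(e^{\tau A}Q_\pm\,(f\circ\Phi_\tau)\big)\,d\tau=Q_+f+Q_-f=f.\qedhere
\]
\end{proof}

\section{Monomial summability of the formal solution}\label{sec:pde}

We return to equation \eqref{PDE}, with $\alpha$, $\alpha'$, $\mu$ and $G$ as in the Introduction, and write $\langle\mu,\alpha\rangle=\sum\mu_j\alpha_j$, a non-zero number. Formal solutions are understood to have zero constant term, so that they can be substituted in $G$.

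\begin{teor}[{Carrillo \cite[Thm.~6.1]{C}}]\label{main}
Assume that $G(0,0,0)=0$ and that $B_0=\frac{\partial G}{\partial y}(0,0,0)$ is invertible. Then \eqref{PDE} has exactly one formal solution $\hat y\in\C[[x,\varepsilon]]^N$. This series is $x^\alpha\varepsilon^{\alpha'}$--$1$--summable, and each of its singular directions is the argument of a root $t$ of
\begin{equation}\label{det}
\det\big(\langle\mu,\alpha\rangle\,t\,I_N-B_0\big)=0.
\end{equation}
\end{teor}

In \cite{C} the unknown of \eqref{det} is written $t=\xi^\alpha\eta^{\alpha'}$, where $(\xi,\eta)$ are the Borel variables.

\begin{proof}
Put $z=(x,\varepsilon)$, $d=n+m$, $a=(\alpha,\alpha')$, $\lambda=(\mu,0)/\langle\mu,\alpha\rangle$ and $F=G/\langle\mu,\alpha\rangle$. Then $\lambda_j\geq0$, $\sum a_j\lambda_j=1$, and \eqref{PDE} reads
\begin{equation}\label{eq}
Xy=F(z,y).
\end{equation}
The roots of \eqref{det} are the eigenvalues of the invertible matrix $A=\frac{\partial F}{\partial y}(0,0)$. Fix a direction $\theta$ that is not the argument of any of them. In three steps, we construct $\hat y$, construct a holomorphic solution $y$, and show that $y$ is the sum of $\hat y$ in the direction $\theta$.

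\medskip
\textbf{1. The iteration.} By the inverse function theorem, $(z,y)\mapsto(z,F(z,y))$ maps a neighborhood $W$ of the origin biholomorphically onto a polydisc $\{\|z\|<R,\ \|p\|<R\}$. Let $(z,p)\mapsto(z,H(z,p))$ be its inverse. After reducing $R$ and $W$, there is $L>0$ such that
\begin{equation}\label{H}
\|H(z,p)\|\leq1,\qquad\|H(z,p)-H(z,p')\|\leq L\|p-p'\|
\end{equation}
on this polydisc. For series without constant term, \eqref{eq} is equivalent to
$$y=Ty,\qquad\text{where }Tu=H(z,Xu).$$

Since $X(P^lv)=P^{l+1}(Dv+lv)$, the congruence $u\equiv u'\bmod P^l$ implies $Tu\equiv Tu'\bmod P^{l+1}$. Thus $T$ has at most one formal fixed point. Moreover, the iterates
$$u_0=0,\qquad u_{l+1}=Tu_l$$
have no constant term and satisfy $u_{l+1}\equiv u_l\bmod P^l$. So there is a series $\hat y$ with
\begin{equation}\label{congruence}
\hat y\equiv u_l\bmod P^l,\quad\text{for all }l\in\N.
\end{equation}
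Then $T\hat y\equiv u_{l+1}\equiv\hat y\bmod P^{l+1}$ for all $l$, and $\hat y$ is the unique formal solution.

\medskip
\textbf{2. A solution on a large sector.} Take $\delta$ and $K$ from Proposition \ref{inverse}. The map $F_1(z,y)=F(z,y)-Ay$ and its derivative $\partial F_1/\partial y$ vanish at the origin. Choose $\kappa>0$ such that the set $\{\|z\|\leq\kappa,\ \|y\|\leq\kappa\}$ lies in $W$ and $\|\partial F_1/\partial y\|\leq1/(2K)$ on it. Then choose $0<r\leq\kappa\sin\delta$ such that $\|F_1(z,0)\|\leq\kappa/(2K)$ on $\Delta_{r/\sin\delta}$. Let $\Omega$ and $\mathcal J$ correspond to this $r$.

On the closed ball of radius $\kappa$ in $\mathcal O_b(\Omega,\C^N)$, the map $y\mapsto\mathcal J(F_1(\cdot,y))$ has Lipschitz constant at most $1/2$, and the image of $0$ has norm at most $\kappa/2$. It therefore preserves the ball and has a fixed point $y$. Applying $X-A$, we see that $y$ solves \eqref{eq} on $S_\theta(\pi/2+\delta,r)$. Since its graph lies in $W$, on this sector
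\begin{equation}\label{y}
\|Xy\|<R,\qquad y=Ty,\qquad\|y\|\leq1.
\end{equation}

\medskip
\textbf{3. Comparison with the iterates.} Put $h=\delta/2$, so that $e^h<2$. Choose $\rho>0$ so small that, with $c$ and $U_k$ as in \eqref{Uk},
$$2\rho\leq\min\{r,R\},\qquad 2c<hR,\qquad 2cL\leq h.$$
Fix $k\geq1$. We will check the hypotheses of Proposition \ref{criterion} for $f=y$ and $g=u_k$ on $S=S_\theta(\pi/2+h,\rho)$.

For a set $V\subseteq U_k$ and $0\leq l\leq k$, define
$$V^{(l)}=\{\sigma\cdot z : z\in V,\ |\sigma|\leq h(1-l/k)\}\subseteq\Delta_{2\rho}.$$
These sets decrease to $V^{(k)}=V$. Let $l<k$ and $\zeta\in V^{(l+1)}$. Then $|P(\zeta)|\leq2\|P\|_V$, and $\sigma\cdot\zeta\in V^{(l)}$ whenever $|\sigma|\leq h/k$. By \eqref{euler} and Cauchy's inequality in the variable $\sigma$, every map $u$ holomorphic near $V^{(l)}$ satisfies
\begin{equation}\label{cauchy}
\|Xu\|_{V^{(l+1)}}\leq\frac{2k}{h}\,\|P\|_V\,\|u\|_{V^{(l)}}.
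\end{equation}

We use this inequality twice. First take $V=U_k$, for which the $V^{(l)}$ are open neighborhoods of the origin. If $u_l$ is holomorphic and bounded by $1$ on $V^{(l)}$, then $\|Xu_l\|_{V^{(l+1)}}\leq2c/h<R$. By \eqref{H}, $u_{l+1}=Tu_l$ is then holomorphic and bounded by $1$ on $V^{(l+1)}$. By induction, $u_k$ is holomorphic and bounded by $1$ on $U_k$. Its Taylor series agrees with $\hat y$ modulo $P^k$, by \eqref{congruence}.

Next take $V=\{z\}$, where $z\in S\cap U_k$. Now $V^{(l)}$ lies in both $U_k^{(l)}$ and $S_\theta(\pi/2+\delta,r)$, so $y-u_l$ is holomorphic near it. From \eqref{y}, \eqref{H} and \eqref{cauchy} we get
\begin{align*}
\|y-u_{l+1}\|_{V^{(l+1)}}=\|Ty-Tu_l\|_{V^{(l+1)}}&\leq L\|X(y-u_l)\|_{V^{(l+1)}}\\
&\leq\frac{k|P(z)|}{c}\,\|y-u_l\|_{V^{(l)}}.
\end{align*}
Since $\|y-u_0\|_{V^{(0)}}\leq1$, it follows that $\|y(z)-u_k(z)\|\leq(k|P(z)|/c)^k$.

Proposition \ref{criterion} now shows that $\hat y$ is $P$--$1$--summable in the direction $\theta$, with sum $y$. We excluded only the arguments of the finitely many roots of \eqref{det}, so the theorem is proved.
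\end{proof}

\begin{nota}
By construction, the sum solves \eqref{PDE}. The Gevrey character of $\hat y=\sum y_lP^l$ is also a by-product of the proof: taking $k=l+1$ in \eqref{coef} gives $\|y_l\|\leq2^d(l+1)^{l+1}c^{-l}$ on $\Delta_{\rho/2}$.
\end{nota}

\end{document}
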